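# Dubious chores and efficiency: $2n-2\sqrt n$ in polynomial time, $n-1$ is PPAD-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosseini, Kavner, Wąs and Xia proved that $n$ agents with additive costs admit a fractionally Pareto optimal (fPO) allocation of chores that becomes envy-free after adding $2n-2$ dubious chores. Mahara's later fixed-point argument yields the optimal number $n-1$. Neither proof gives a polynomial-time algorithm for general $n$. We give a polynomial-time algorithm that uses at most $2n-2\sqrt n$ dubious chores. We also prove that attaining $n-1$, or even $n+n^{1-\varepsilon}$, is PPAD-complete, already for polynomially bounded integer costs. The same proof shows that finding an EF1 and fPO allocation of additive chores is PPAD-complete.

## 1. Introduction

There are $n\ge2$ agents and $m$ indivisible chores. Agent $i$ has a rational cost $c_{ij}\ge0$ for chore $j$, and costs are additive. An allocation $A=(A_1,\dots,A_n)$ is a partition of the chores.

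- $A$ is **DEF-$k$** (envy-free up to $k$ dubious chores) if there are multisets $D_1,\dots,D_n$ of chores with $\sum_h|D_h|\le k$ and $c_i(A_i)\le c_i(A_h)+c_i(D_h)$ for all $i\ne h$.
- $A$ is **EF1** if, for all $i,h$, the inequality $c_i(A_i)\le c_i(A_h)$ holds after deleting at most one chore from $A_i$.
- $A$ is **fPO** if no fractional allocation Pareto dominates it. It is **PO** if no integral allocation does.

### Previous results

Hosseini, Kavner, Wąs and Xia [1] proved that a DEF-$(2n-2)$ and fPO allocation always exists. They computed DEF-$(n-1)$ and fPO allocations in polynomial time for identical, binary and bivalued costs, and for two types of chores. An instance with a single chore shows that $n-1$ cannot be lowered. Their general proof rounds an exact competitive equilibrium. Computing exact equilibria of linear chore markets is now known to be CLS-complete [2].

Mahara [3] proved that EF1 and fPO allocations always exist, and gave a polynomial-time algorithm for EF1 and PO when $n$ is constant. His proof produces a price-EF1 allocation of a perturbed instance. Together with [1, Lemma 1], it yields the existence of DEF-$(n-1)$ and fPO allocations, so we regard that existence statement as known.

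What remained was computation for general $n$. Akrami et al. [4] obtain EF1 and fPO in polynomial time, but only after adding up to $n-1$ real chores. To our knowledge, no polynomial-time algorithm had been given for the general theorem of [1], and no hardness was known for DEF-$(n-1)$ with fPO. Whether an EF1 and fPO allocation can be found in polynomial time is stated as open in [5].

### New results

**Theorem 1.** For every additive instance, one can compute in polynomial time an fPO allocation that is DEF-$\lfloor 2n-2\sqrt n\rfloor$. All dubious chores are copies of one chore, and each agent receives at most two.

This strengthens the main theorem of [1] in two ways. The bound is smaller for every $n\ge2$, and the allocation is found in polynomial time.

**Theorem 2.** Fix $\varepsilon\in(0,1)$. Each of the following problems is PPAD-complete for additive costs:

1. find an fPO and DEF-$(n-1)$ allocation, together with its dubious chores;
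2. find an fPO and DEF-$\lfloor n+n^{1-\varepsilon}\rfloor$ allocation, together with its dubious chores;
3. find an fPO and EF1 allocation.

Hardness holds even when all costs are positive integers bounded by a polynomial in $n$.

So none of these problems has even a pseudo-polynomial algorithm, unless all of PPAD is solvable in polynomial time.

### Sources of ideas

Rounding an equilibrium along a forest follows [4, 6]. Our addition is the bottleneck set of Lemma 4.

The hardness proof uses Varian's observation that, with a rich enough family of preferences, envy-freeness and efficiency force equal incomes [7]. Tröbst and Vazirani used a similar idea to prove hardness for matching markets [8]. Hiding interactions of both signs in a positive matrix is in the spirit of Smale [9].

The membership proof is a discrete version of Mahara's argument, with a short rounding step.

## 2. Preliminaries

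Weights $w\in\mathbb R^n_{>0}$ define prices $p_j=\min_i w_ic_{ij}$. They *support* $A$ if $w_ic_{ij}=p_j$ whenever $j\in A_i$. It is standard that $A$ is fPO if and only if some positive weights support it (see [3, Section 2]). Linear programming therefore tests fPO and finds supporting weights.

A chore that costs some agent zero can be set aside and given to that agent at the end. This preserves supporting weights, EF1 and DEF-$k$. We therefore assume that all costs are positive and that $m\ge1$.

The next lemma is the argument used in [1].

**Lemma 3.** Let $w$ support $A$, let $j^*$ be a chore of maximum price $P$, and let $U=\max_h p(A_h)$. Giving each agent $h$ exactly $f_h=\lceil (U-p(A_h))/P\rceil$ dubious copies of $j^*$ removes all envy.

*Proof.* We have $w_ic_i(A_i)=p(A_i)\le U\le p(A_h)+f_hP\le w_i\big(c_i(A_h)+f_hc_{ij^*}\big)$. ∎

Let $\Gamma$ be a bipartite graph on agents and chores. An allocation is *within* $\Gamma$ if each chore goes to one of its neighbours.

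## 3. The algorithm

**Lemma 4.** Let $\Gamma$ be a forest with no isolated chore, and let the chores have positive integer prices at most $P$. In polynomial time one can find an allocation $Y$ within $\Gamma$ and a set $R$ of agents such that, with $U=\max_hp(Y_h)$:

- (a) every chore held by an agent of $R$ has all its neighbours in $R$;
- (b) $p(Y_h)\ge U-P$ for every $h\in R$, and $p(Y_i)=U$ for some $i\in R$.

*Proof.* Call an integer vector $\kappa$ *feasible* if some allocation within $\Gamma$ gives each agent $h$ total price at most $\kappa_h$.

To test feasibility, root each tree at an arbitrary agent and work upwards. Call a chore $j$ *forced* if $F_h+p_j>\kappa_h$ for every child $h$ of $j$. Here $F_h$ is the total price of the forced child chores of $h$. In particular, leaf chores are forced.

By induction, an allocation respecting $\kappa$ gives every forced chore to its parent. So feasibility implies $F_h\le\kappa_h$ for all $h$. Conversely, suppose these inequalities hold. Give each forced chore to its parent, and each other chore $j$ to a child $h$ with $F_h+p_j\le\kappa_h$. An agent has at most one parent chore, so this *canonical allocation* respects $\kappa$.

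Use binary search to find the least integer $U$ for which $(U,\dots,U)$ is feasible. Lower the coordinates to $U-1$ one at a time until feasibility fails. Let $\kappa$ be the last feasible vector, and let $i$ be the agent whose coordinate cannot be lowered.

Root the tree containing $i$ at $i$. Then no $F_h$ depends on $\kappa_i$, so the feasibility test shows that $F_i=U$. Let $Y$ be the canonical allocation for $\kappa$. Its largest bundle price is $U$.

Let $R$ be the smallest set that contains $i$ and, with each agent, all children of her forced child chores. Each agent of $R$ holds exactly her forced child chores, which gives (a). Each $h\in R\setminus\{i\}$ has a forced parent chore, so $F_h+P>\kappa_h\ge U-1$. Integrality gives (b). ∎

**Proof of Theorem 1.** We use the following result of Chaudhury, Garg, McGlaughlin and Mehta [10] (see also [4, Section 2]). In time polynomial in the input size and $1/\xi$, one can compute positive prices $p$ and a fractional allocation $x$ such that

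- $1-\xi\le p(x_i)\le1+\xi$ for every agent $i$;
- $x_{ij}>0$ only if $j$ minimizes $c_{ij}/p_j$ over all chores.

Take $\xi=1/(8mn)$, and put $\mu=1-\xi$, $\zeta=2\xi$ and $P=\max_jp_j$. Since $P\ge n/(2m)$, we have
$$\mu\le p(x_i)\le\mu+\zeta,\qquad \zeta<P/n^2. \tag{1}$$
Rescale $p,\mu,\zeta$ by a common factor so that prices are integers. This preserves (1).

If the support of $x$ has a cycle, alternately add and subtract a common amount to the payments $p_jx_{ij}$ along it until an edge vanishes. This changes no agent's or chore's total payment. So we may assume that the support is a forest $\Gamma$.

The weights $w_i=\max_jp_j/c_{ij}$ induce the prices $p$ and support every allocation within $\Gamma$. All such allocations are therefore fPO.

Take $Y,R,U$ from Lemma 4 and let $r=|R|$. By (b), (a) and (1),
$$rU-(r-1)P\le\sum_{h\in R}p(Y_h)\le\sum_{h\in R}p(x_h)\le r(\mu+\zeta).$$
Since $Y$ and $x$ distribute the same total price, it follows that
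$$U\le\mu+\zeta+P\Big(1-\frac1r\Big),\qquad \sum_{h\notin R}p(Y_h)\ge(n-r)\mu. \tag{2}$$

*Repair.* Root each tree at an agent. While some agent $h$ has $p(Y_h)<U-2P$, give her a child chore that she does not yet hold. Such a chore exists: her child chores have total price at least $p(x_h)-P\ge\mu-P$, and $\mu-P\ge U-2P$ by (1) and (2).

After the move her bundle has price less than $U-P$. Each chore moves at most once. By (a) and (b), agents of $R$ never gain or lose a chore, so (2) still holds at the end.

*Counting.* Now $d_h=(U-p(Y_h))/P$ lies in $[0,2]$ for every $h$, and some $d_h$ is zero. Let $t$ be the number of agents with $d_h>1$. They all lie outside $R$, so (1) and (2) give
$$t\le\sum_{h\notin R}d_h<\frac{(n-r)(r-1)}{r}+\frac1n .$$
Both $rt$ and $(n-r)(r-1)$ are integers, and $r\le n$. Hence
$$t\le\frac{(n-r)(r-1)}r=n+1-r-\frac nr\le n+1-2\sqrt n .$$
Lemma 3 uses $\sum_h\lceil d_h\rceil\le n-1+t\le2n-2\sqrt n$ copies of one chore, with at most two per agent. ∎

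## 4. PPAD-hardness

### 4.1 The source problem

An instance of Pure-Circuit consists of a set $V_0$ of nodes and a set of gates. Each gate involves three distinct nodes, and each node is an output of exactly one gate. A solution gives every node a value in $\{0,1,\bot\}$ so that all gates are satisfied.

- **NOR** has two inputs and one output. If both inputs are 0, the output is 1. If some input is 1, the output is 0.
- **PURIFY** has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete [11].

Add a reference node $0$, and put $V=V_0\cup\{0\}$ and $d=|V|$. By duplicating the circuit, we may assume $d\ge5$. Define an affine function $g_v$ for each node:

- $g_v(x)=\frac12-x_u-x_{u'}$ for a NOR gate with inputs $u,u'$ and output $v$;
- $g_v(x)=x_u-\frac13$ and $g_{v'}(x)=x_u-\frac23$ for a PURIFY gate with input $u$ and outputs $v,v'$;
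- $g_0=0$.

**Lemma 5.** Suppose that every $v\in V_0$ satisfies
$$x_v\ge0,\qquad g_v(x)\ge\tfrac16\Rightarrow x_v\ge1,\qquad g_v(x)\le-\tfrac16\Rightarrow x_v\le0.01. \tag{3}$$
Let $\tilde x$ be within $0.01$ of $x$ in each coordinate. Assign 0 to $v$ if $\tilde x_v\le0.1$, assign 1 if $\tilde x_v\ge0.9$, and assign $\bot$ otherwise. This solves the circuit.

*Proof.* A node assigned 0 has $x_v\le0.11$, and a node assigned 1 has $x_v\ge0.89$.

For NOR, two inputs 0 give $g_v\ge0.28$, and an input 1 gives $g_v\le-0.39$. For PURIFY, input 0 makes both functions less than $-0.22$, and input 1 makes both greater than $0.22$. Also $g_v-g_{v'}=\frac13$, so always $g_v\ge\frac16$ or $g_{v'}\le-\frac16$. In each case (3) gives the required outputs. ∎

Write $g_v(x)=\beta_v+\sum_{u\in V_0}\alpha_{vu}x_u$, and set $\alpha_{v0}=-\sum_{u\in V_0}\alpha_{vu}$. For $u,v\in V$ put
$$Q_{vu}=\frac{2+\alpha_{vu}}{2d}.$$
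The matrix $Q$ is positive and its rows sum to 1. If $y\in\mathbb R^V$ has mean $\bar y$ and $x_u=y_u-y_0$, then
$$\frac{\beta_v}{2d}+\sum_{u\in V}Q_{vu}y_u=\bar y+\frac{g_v(x)}{2d}. \tag{4}$$

### 4.2 The construction

Here is the plan. Each node $v$ gets a group of agents, whose supporting weight encodes a number $y_v$. Fractional Pareto optimality makes the load of a *worker* in that group vary like $(Qy)_v-y_v$. Chores that workers do not take are absorbed by *keepers*. Teams of *sensors* force the workers' incomes to be nearly equal across groups. Passing from load to income adds a term $y_v$, which cancels the term $-y_v$. By (4), equal incomes then mean $g_v(x)\approx0$, except at the ends of the interval $[0,1]$.

**Parameters.** Let $Z=1000d$ and
$$\gamma=Z^{-1},\quad q=Z^2,\quad \delta=Z^{-11},\quad \lambda=q\delta,\quad \sigma=\lambda\gamma,$$
$$S=2q/\sigma=2Z^{12},\quad \eta=\frac{\gamma}{10S},\quad H=Z^{\lceil16/\varepsilon\rceil},\quad K=Z^7H .$$

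**Agents.** For each $v\in V$ there is a *group* $G_v$. It contains $K$ workers and the keepers specified below.

For each triple $(u,v,t)$ with $u\ne v$ in $V$ and $t\in\gamma\mathbb Z\cap[-3,3]$, there is a *team* of $H$ sensors. Let $W$ be the number of teams, so $W\le7d^2Z\le Z^3/10^5$.

**Small chores.** Each small chore has a size, an *owner* (a worker or a sensor), a *home* in $V$, and an *offset*. For each small chore with home $v$ we add one new keeper to $G_v$, called *its keeper*. The owner need not be the agent who holds the chore.

Each worker of $G_v$ owns the following chores.

- *Ballast:* $Z^7$ chores of equal size, with home $v$ and offset $-1$. Their total size is $\frac12+\lambda\beta_v/(2d)-2\lambda\mathbf 1[v\ne0]$.
- *Ramps:* for each $u\in V$ and $a\in\gamma\mathbb Z\cap(-2,2]$, one chore with home $u$, offset $a$ and size $\lambda\gamma Q_{vu}$.
- *Stops,* only if $v\ne0$: two chores with home $0$ and size $2\lambda$, with offsets $0$ and $-1$.

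Each sensor of team $(u,v,t)$ owns two *pools*. Each pool has $S$ chores of size $\sigma$, indexed by $\ell=1,\dots,S$.

- In the first pool, chore $\ell$ has home $u$ and offset $\ell\gamma/S$.
- In the second pool, chore $\ell$ has home $v$ and offset $t+\ell\gamma/S$.

Every small chore has size at most $Z^{-7}$, and each pool has total size $2q$. A worker owns total size at most $0.6$, of which at least $0.4$ is ballast.

**Big chores.** These have size 1. Define the quota $r_i$ to be $q$ for a keeper, $q-1$ for a worker, and $0$ for a sensor. For each $v\in V$ there are $1+\sum_{i\in G_v}r_i$ big chores called *$v$-units*. Each team has one further big chore, its *token*.

**Costs.** Set $c_{ij}=\operatorname{size}(j)\,(1+\delta a_{ij})$, where $a_{ij}\in[-3,10]$ is given by this table.

| Chore $j$ | Agent $i$ | $a_{ij}$ |
|---|---|---|
| small, with home $v$ | its owner | its offset |
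| | its keeper | $0$ |
| | any other keeper of $G_v$ | $\eta$ |
| | a worker of $G_v$ other than the owner | $2\eta$ |
| $v$-unit | a member of $G_v$ | $0$ |
| | a member of another group | $2$ |
| | a sensor of a team $(u,v,t)$ | $t+2\gamma$ |
| token | a sensor of its team | $0$ |
| any chore | all remaining cases | $10$ |

For fixed $\varepsilon$, the instance has size polynomial in $d$. The costs have a common denominator $Z^{O(1)}$, so they scale to positive integers bounded by a polynomial in $n$.

Counting each owner together with the keepers of her chores gives
$$n\le2dKZ^7+HW(2S+1)\le Z^8K/100\le Z^{15}H.$$
Consequently
$$n^{1-\varepsilon}\le H/2,\qquad 40\lambda n<K,\qquad 4qHW+H\le K,\qquad d+W\le H/10. \tag{5}$$

### 4.3 Analysis

Let $A$ solve any of the three problems of Theorem 2 on this instance. Every cost is at most $1+10\delta$. So there are integers $f_h\ge0$ with
$$\sum_hf_h\le n+H/2,\qquad c_i(A_i)\le c_i(A_h)+(1+10\delta)f_h\quad\text{for all }i,h. \tag{6}$$
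For DEF take $f_h=|D_h|$, and for EF1 take $f_h=1$. From now on we use only (6) and fPO.

Let $b_i$ be the number of big chores in $A_i$, and let $s_i$ be the total size of its small chores. Put $U=\max_i(b_i+s_i)$.

#### Step 1. Loads are less than $q+1$

Applying (6) to an agent who attains $U$ gives
$$U\le\frac{1+10\delta}{1-3\delta}(b_h+s_h+f_h)\le(1+20\delta)(b_h+s_h+f_h)$$
for every $h$. Since $\sum_hr_h\le qn-dK$ and $d\ge5$, the bounds (5) give
$$\sum_h(b_h+s_h+f_h)\le(qn-dK+d+W)+(0.6dK+4qHW)+(n+H/2)\le(q+1)n-K .$$
Thus $nU\le(q+1)n-K+40\lambda n<(q+1)n$. We conclude that
$$U<q+1,\qquad b_h+f_h\ge U-s_h-0.01\quad\text{for all }h. \tag{7}$$
In particular, nobody holds more than $q$ big chores, and nobody holds a whole pool.

#### Step 2. Group weights

Let $w$ support $A$. Put $\omega_i=\delta^{-1}\ln w_i$ and $\phi(a)=\delta^{-1}\ln(1+\delta a)$. Every chore $j$ goes to an agent of minimum *score* $\omega_i+\phi(a_{ij})$. We have $\phi(0)=0$, and on $[-3,10]$,
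$$\phi'\ge\tfrac12,\qquad a-\gamma/4\le\phi(a)\le a .$$

Define
$$y_v=\min_{i\in G_v}\omega_i,\qquad x_v=y_v-y_0.$$
Let $y_{\min}$ and $y_{\max}$ be the smallest and largest $y_v$.

The *shortfall* of a group member is $q$ minus the number of units she holds. Shortfalls are nonnegative. Sensors hold at most $qHW$ units, so the total shortfall is at most $dK+qHW\le2dK$.

Call a group member *idle* if she holds no unit, and *busy* otherwise. At most $2dK/q<K$ members are idle. Each group has at least $K$ keepers because of the ballast, so each group has a busy keeper.

Members of one group have equal costs for every unit. Hence every busy member of $G_v$ has $\omega_i=y_v$.

Consider a unit held by a busy member of $G_u$. Her score is at least $y_u$, while a busy member of $G_v$ has score at most $y_v+\phi(2)$. Therefore
$$y_{\max}-y_{\min}\le\phi(2)\le2. \tag{8}$$

#### Step 3. Who holds which chores

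Every agent has $\omega_i\ge y_{\min}-\gamma$. Otherwise, consider a sensor $i$ with smallest $\omega_i$. On each chore of her first pool, her score is at most $\omega_i+\gamma<y_{\min}$. Group members have score at least $y_{\min}$, and other sensors have score at least $\omega_i+\phi(10)$. She would hold the whole pool, contrary to Step 1.

It follows that $a_{ij}=10$ always gives a score greater than $y_{\min}+9$, and hence greater than $y_{\max}+7$.

A busy keeper of $G_v$ has score $y_v$ on $v$-units, and score at most $y_v+\phi(\eta)$ on small chores with home $v$. Comparing scores gives the following.

**(P1)** A small chore with owner $i$, home $v$ and offset $a$ is held by $i$ or by a keeper of $G_v$. The owner holds it if $\omega_i+\phi(a)<y_v$. She does not hold it if $\omega_i+\phi(a)>y_v+\eta$. If a keeper other than its own holds it, then its own keeper is idle.

**(P2)** A sensor $i$ of team $(u,v,t)$ has $\omega_i\ge y_u-\gamma$ and holds no unit.

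Indeed, if $\omega_i<y_u-\gamma$, then by (P1) she holds her whole first pool. She cannot hold a unit with $a_{ij}=10$. If she holds a $v$-unit, then $\omega_i+\phi(t+2\gamma)\le y_v$, and by (P1) she holds her whole second pool.

Call a node $u$ a *source* if $y_u<y_{\min}+\phi(2)$. Call a node $v$ a *target* if $y_v>y_{\max}-\phi(2)$.

**(P3)** If $u$ is a source, some worker of $G_u$ holds $q$ of the $u$-units. If $v$ is a target, every unit held in $G_v$ is a $v$-unit.

For the first claim, members of other groups have score greater than $y_u$ on $u$-units. By (P2), all $u$-units are therefore held in $G_u$. So some member $i$ holds at least $r_i+1$ of them, and by Step 1 she is not a keeper. For the second claim, members of $G_v$ have score greater than $y_{\max}$ on all other units.

A node attaining $y_{\min}$ is a source. The worker given by (P3) is busy, so she holds her ballast by (P1). Hence
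$$U\ge q+0.4. \tag{9}$$

#### Step 4. Few agents have spare dubious chores

Define the integer $z_i=b_i+f_i-r_i-1$. There are $\sum_ir_i+d+W$ big chores, so
$$\sum_iz_i\le d+W+H/2\le0.6H .$$
We bound each $z_i$ from below using (7) and (9).

*Workers.* By (P1), $s_i\le0.6$. So $b_i+f_i\ge q-0.21$, and integrality gives $z_i\ge0$.

*Sensors whose token is held inside their team.* Let $i'$ hold the token, and let $i$ be any member of the team. Then $\omega_{i'}\le\omega_i$. Consecutive values of $\phi$ along a pool differ by at least $\gamma/(2S)>\eta$. So by (P1), if $i$ holds chore $\ell$ of one of her pools, then $i'$ holds chores $1,\dots,\ell-1$ of her own corresponding pool. Thus
$$\text{in each pool, $i$ holds at most one more chore than $i'$ does.} \tag{10}$$
This gives $s_i\le s_{i'}+2\sigma\le U-1+2\sigma$. Then $b_i+f_i>0$, so $z_i\ge0$.

*Sensors whose token is held outside their team.* The holder's score exceeds $y_{\max}+7$, so $\omega_i>y_{\max}+7$. By (P1), $s_i=0$. Hence $b_i+f_i\ge q$ and $z_i\ge1$.

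*Keepers.* Let $s_i'$ be the total size of the small chores that $i$ holds but is not the keeper of. Then $s_i\le s_i'+0.01$, so $z_i\ge-0.62-s_i'$. If $s_i'\le\frac13$, integrality gives $z_i\ge0$. If $s_i'>\frac13$, we get $z_i\ge-3s_i'$. By (P1), only chores of idle keepers contribute to the numbers $s_i'$. So
$$3\sum_is_i'\le3Z^{-7}\cdot2dK/q=6dH/q\le0.1H .$$

The negative $z_i$ thus sum to at least $-0.1H$. So fewer than $H$ agents have $z_i\ge1$. Also, at most $K/2$ group members have shortfall greater than $4d$, and $H\le K/2$. We obtain:

**(P4)** Every token is held in its own team. Every team has a sensor with $b_i+f_i\le1$. Every group has a worker with $b_i+f_i\le q$ and shortfall at most $4d$. This worker is busy, since $q>4d$.

#### Step 5. Sensors compare incomes

**Lemma 6.** Let $u$ be a source and $v\ne u$ a target. There are busy workers $i\in G_u$ and $h\in G_v$ with
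$$s_i+\lambda y_u\le s_h+\lambda y_v+7\lambda\gamma .$$

*Proof.* Take $i$ from (P3) and $h$ from (P4). By (8), there is a team $(u,v,t)$ with
$$y_v-y_u+2\gamma\le t\le y_v-y_u+3\gamma .$$
By (P2), each sensor of this team has score at least $y_u-\gamma+t-\gamma/4>y_v+\eta$ on her second pool. So all small chores she holds come from her first pool.

Let $i_1$ be a sensor of this team with $b_{i_1}+f_{i_1}\le1$, and let $i_2$ hold its token. By (10), $s_{i_2}\ge s_{i_1}-\sigma$.

Apply (6) to the pair $(i,i_1)$. Worker $i$ has $a_{ij}=2\eta$ on every small chore held by $i_1$. Therefore
$$q+(1-3\delta)s_i\le(1+2\eta\delta)s_{i_1}+1+10\delta .$$
Since $s_i\le0.6$ and $2\eta s_{i_1}\le1$, this gives
$$q+s_i\le1+s_{i_1}+13\delta. \tag{11}$$

Next apply (6) to the pair $(i_2,h)$. The bundle of $i_2$ costs her at least $1+s_{i_2}$. By (P3) and (P4), all big chores of $h$ are $v$-units, and $f_h\le q-b_h\le4d$. Each of these units costs $i_2$ exactly $1+\delta(t+2\gamma)$, which is at most $13\delta$ below $1+10\delta$. The small chores of $h$ cost $i_2$ at most $s_h+6\delta$. So
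$$1+s_{i_1}-\sigma\le q\big(1+\delta(t+2\gamma)\big)+52d\delta+s_h+6\delta. \tag{12}$$

Combining (11) and (12), and using $q\delta=\lambda$, we get
$$s_i\le s_h+\lambda(y_v-y_u+5\gamma)+\sigma+(52d+19)\delta .$$
Finally, $\sigma=\lambda\gamma=1000d\delta\ge(52d+19)\delta$. ∎

#### Step 6. Reading off the solution

Let $i$ be a busy worker of $G_v$, so that $\omega_i=y_v$. We compute $s_i$ using (P1).

She holds all her ballast. She holds her ramp chore with home $u$ and offset $a$ if $a\le y_u-y_v-\gamma/2$. She does not hold it if $a\ge y_u-y_v+\gamma/2$. By (8), the number of ramp chores with home $u$ that she holds is therefore within 2 of $(y_u-y_v+2)/\gamma$.

For $v\ne0$, let $\chi_i$ be the number of stops she holds, minus 1. For $v=0$, let $\chi_i=0$. In both cases,
$$
\begin{aligned}
x_v<0&\Rightarrow\chi_i=1, &\qquad x_v<1&\Rightarrow\chi_i\ge0,\\
x_v>\gamma&\Rightarrow\chi_i\le0, & x_v>1+\gamma&\Rightarrow\chi_i=-1.
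\end{aligned}\tag{13}
$$
Adding ballast, ramps and stops, and using (4), gives
$$\Big|\,s_i+\lambda y_v-\tfrac12-\lambda\Big(2+\bar y+\frac{g_v(x)}{2d}+2\chi_i\Big)\Big|\le2\lambda\gamma .$$
So by Lemma 6, for every source $u$ and target $v\ne u$ there are busy workers $i\in G_u$ and $h\in G_v$ with
$$\frac{g_u(x)}{2d}+2\chi_i\le\frac{g_v(x)}{2d}+2\chi_h+11\gamma. \tag{14}$$

By (8) and $d\ge5$, we have $|g_v(x)|/(2d)\le0.45$ for every $v$. Thus (14) forces $\chi_i\le\chi_h$.

Let $u$ attain $y_{\min}$. It is a source and $x_u\le0$, so its busy workers have $\chi_i\ge0$. A node $v$ attaining $y_{\max}$ is a target. If it had $x_v>1+\gamma$, then $\chi_h=-1$, a contradiction.

Hence $x_v\le1+\gamma$ for all $v$, and node $0$ is a target. If $x_u<0$, the pair $(u,0)$ has $\chi_i=1$ and $\chi_h=0$, again a contradiction. Therefore
$$0\le x_v\le1+\gamma\quad\text{for all }v,$$
and every node is both a source and a target.

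Now fix $v\in V_0$, and apply (13) and (14) to the pairs $(v,0)$ and $(0,v)$. They give
$$x_v<1\Rightarrow g_v(x)\le22d\gamma,\qquad x_v>\gamma\Rightarrow g_v(x)\ge-22d\gamma .$$
Since $22d\gamma=0.022<\frac16$ and $\gamma<0.01$, the vector $x$ satisfies (3).

Given $A$, we can find supporting weights by linear programming and approximate $x$ to within $0.01$ in polynomial time. Lemma 5 then solves the Pure-Circuit instance. This proves the hardness statements of Theorem 2. ∎

## 5. Membership in PPAD

We show that finding an allocation that is simultaneously fPO, EF1 and DEF-$(n-1)$ is in PPAD. Such an allocation solves all three problems, and solutions to each problem can be verified in polynomial time.

We use the computational form of Sperner's lemma [12, 13]. Take the standard triangulation of the simplex $\{w\in\mathbb R^n_{\ge0}:\sum_iw_i=1\}$, with the grid resolution given in binary. Suppose a polynomial-time rule labels each grid point $w$ by an index $i$ with $w_i>0$. Then finding a cell that carries all $n$ labels is in PPAD.

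**Perturbation.** Scale the costs to integers in $[1,B]$, and put
$$\theta=\frac1{100mn(2B)^n},\qquad\rho=\theta^{mn+2},\qquad\kappa=1+\theta .$$
Number the agent–chore pairs by distinct integers $e(i,j)\in\{1,\dots,mn\}$, and set $c'_{ij}=c_{ij}(1+\theta^{e(i,j)})$. All these numbers have polynomial bit length.

Take a cycle in the complete agent–chore graph and split its edges into two alternating sets. Consider the products of $c'$ over the two sets. Their difference is an integer polynomial in $\theta$, and the absolute values of its coefficients sum to at most $2(2B)^n$.

This polynomial has a nonzero term of degree at most $mn$. Indeed, if the constant term vanishes, the term whose degree is the least $e(i,j)$ on the cycle does not. By the choice of $\theta$, the difference has absolute value at least $\theta^{mn}/2$. Each product is at most $(2B)^n$, so
$$\text{the larger product is at least $1+\theta^{mn+1}$ times the smaller.} \tag{15}$$

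**Labels.** At a grid point $w$, put $p_j(w)=\min_iw_ic'_{ij}$ and give each chore to the first agent attaining the minimum. Label $w$ by an agent whose bundle has least price. Break ties by largest weight, and then by index.

The label $i$ satisfies $w_i\ge1/(2Bn)$. Otherwise an agent $h$ of largest weight has $w_h>2Bw_i$. She then receives no chore, and would be chosen ahead of $i$. So the labelling is valid.

Choose the grid so that cells have $\ell_\infty$-diameter at most $\rho/(4Bn)$. Take a fully labelled cell. Let $w^i$ be its vertex with label $i$, and let $A^i$ be the allocation at $w^i$. All coordinates in the cell are at least $1/(4Bn)$. So corresponding weights, and corresponding prices, at any two of its vertices differ by a factor of at most $1+\rho$.

Put $w=w^1$ and $p=p(w)$. Let $\Gamma$ consist of all agent–chore pairs used in some $A^i$. On its edges,
$$p_j\le w_ic'_{ij}\le(1+\rho)^2p_j .$$
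Weights and prices cancel in the ratio of the two alternating products of a cycle. Since $(1+\rho)^{2n}<1+\theta^{mn+1}$, (15) shows that $\Gamma$ is a forest. Since $(1+\rho)^2\le\kappa$ and $c\le c'\le\kappa c$, we also have
$$w_ic_{ij}\ge p_j/\kappa\ \text{ for all }i,j,\qquad w_ic_{ij}\le\kappa p_j\ \text{ on }\Gamma. \tag{16}$$

Let $L=\max_i\min_hp(A^i_h)$. The labelling gives $p(A^i_i)\le\kappa L$ for every $i$.

**Rounding.** Call a bundle *light* if its price is at most $\kappa L$ after deleting at most one chore. Subsets of light bundles are light.

Root each tree of $\Gamma$ at an agent. Let $Y$ give each leaf chore to its parent and each other chore to one of its children. The leaf chores adjacent to agent $i$ all lie in $A^i_i$, and she receives at most one other chore. So every $Y_i$ is light.

Start with $A$ equal to an allocation $A^i$ that attains $L$, so that all bundles have price at least $L$. While some $A_h$ is not light, move a chore of $A_h\setminus Y_h$ to the agent who holds it in $Y$. The donor keeps price greater than $\kappa L$, and each chore moves at most once. At the end, $A$ is within $\Gamma$, and every bundle is light and has price at least $L$.

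**Fairness.** Let $j^*$ be a chore of largest price, and let $h^*$ hold a bundle of largest price. Let $A_i^-$ be $A_i$ with a most expensive chore removed, if it has one. By (16), for all $i,h$,
$$c_i(A_i^-)\le\kappa^3c_i(A_h),\qquad c_i(A_i)\le\kappa^3\big(c_i(A_h)+c_{ij^*}\big),\qquad c_i(A_i)\le\kappa^3c_i(A_{h^*}).$$
Costs are integers and $(\kappa^3-1)(m+1)B<1$, so the factors $\kappa^3$ can be dropped. Thus $A$ is EF1, and one dubious copy of $j^*$ for each $h\ne h^*$ removes all envy.

**Efficiency.** The conditions for weights to support $A$ are difference constraints in the logarithms of the weights. By the negative-cycle criterion, they are feasible if
$$\prod_{s=1}^{\ell}c_{i_sj_s}\le\prod_{s=1}^{\ell}c_{i_{s+1}j_s}$$
for all distinct agents $i_1,\dots,i_\ell$ and all chores $j_s\in A_{i_s}$, where $i_{\ell+1}=i_1$. By (16), this inequality holds up to a factor $\kappa^{2n}$. Both sides are integers at most $B^n$, and $(\kappa^{2n}-1)B^n<1$. So it holds exactly, and $A$ is fPO.

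This completes the proof of Theorem 2. ∎

## 6. What remains open

Our results do not determine the complexity when the number of dubious chores lies between $n+n^{1-\varepsilon}$ and $2n-2\sqrt n$. The hardness proof also relies on supporting weights, so it does not cover the variants in which fPO is weakened to PO.
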